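\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{float}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dm}{\delta^{\nearrow}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{frontmatter}

\title{The asymptotic monotone diameter of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the largest monotone diameter of a
lattice polytope contained in $[0,k]^d$, that is, of the number of steps that
the simplex method needs in the worst case with the best pivot rule. For all
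$d\geq 3$ and all $k$, it lies between $\frac14(k/60)^{d/3}$ and
$4(4k+1)^{d/3}$. In fixed dimension it is therefore of order $k^{d/3}$, and the
shadow vertex rule is optimal up to a constant factor. For integer objectives
with entries at most $H$, the order is $\min(kH,k^{d/3})$, and we obtain the
asymptotic equivalent $dkH$ when $H$ tends to infinity below the threshold
$k^{d/3-1}$. We also raise Black's recent lower bound for $k=3$ from $2^{d/6}$
to $2^{d/3}$, up to a polynomial factor.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

How long can the paths in the graph of a lattice polytope be forced to be? In
1989, Naddef proved that a $0/1$-polytope of dimension $d$ has diameter at most
$d$ \cite{Naddef}. In 1992, Kleinschmidt and Onn extended this to the bound $dk$
for lattice polytopes contained in $[0,k]^d$ \cite{KO}, which was later
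sharpened by Del Pia and Michini \cite{DM16} and by Deza and Pournin \cite{DP}.

On the other side, zonotopes have served as the main source of examples
\cite{DMO}. Deza, Pournin, and Sukegawa showed that the largest diameter of a
lattice zonotope in $[0,k]^d$ is equivalent to a constant times $k^{d/(d+1)}$
when $d$ is fixed \cite{DPS}. Bodini and Buffi\`ere \cite{BB} counted these
zonotopes and proved that a uniformly random one has a diameter of the same
order, with Gaussian fluctuations.

These works are motivated by the simplex method. However, this method can only
use edges along which the objective increases. The quantity that governs it is
thus the \emph{monotone diameter}: the largest, over all objectives and all
starting vertices, of the length of a shortest increasing path to an optimal
vertex (see Section~\ref{sec:paths}). We denote by $\dm(d,k)$ the largest
monotone diameter of a lattice polytope contained in $[0,k]^d$.

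For a zonotope, the monotone diameter equals the diameter. For general lattice
polytopes, the argument of Kleinschmidt and Onn does not give increasing paths,
and the short paths of Del Pia and Michini \cite{DM22} are obtained by changing
the objective on the way. Linear bounds hold for $k\leq 2$ (see
\cite{Naddef, BlackShadows, Black}), but Black \cite{Black} recently showed that
they stop there:
\begin{equation}\label{eq:black}
\dm(6j,3)\geq 2^j-1 \qquad \text{for all } j\geq 1 .
\end{equation}

This raises the question of the true growth of $\dm(d,k)$. In the plane it is of
order $k^{2/3}$, which goes back to Jarn\'ik \cite{Jarnik}. To our knowledge, the
order was not known in any other dimension. Zonotopes give the lower bound
$k^{d/(d+1)}$, and Andrews' bound on the number of vertices \cite{Andrews} gives
the upper bound $k^{d(d-1)/(d+1)}$. Neither exponent is the right one.

\begin{thm}\label{thm:main}
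For all integers $d\geq 3$ and $k\geq 1$,
\[
\frac14\left(\frac{k}{60}\right)^{d/3}\;\leq\;\dm(d,k)\;\leq\;4\,(4k+1)^{d/3}.
\]
In particular, $\dm(d,k)$ is of order $k^{d/3}$ when $d$ is fixed, and
$\log\dm(d,k)=\frac d3\log k+O(d)$ uniformly in $d$ and $k$.
\end{thm}

Two comments are in order.

\begin{rem}
The lower bound comes from a polytope on which there is \emph{only one}
increasing path from the starting vertex to the optimum, so it applies to every
pivot rule. It also holds for an open set of objectives, and thus does not rely
on ties. The upper bound is achieved by the shadow vertex rule. In fixed
dimension, this rule is therefore optimal in the worst case, up to a constant
factor, when steps are counted as edges of the polytope.
\end{rem}

\begin{rem}
The lower bound of Theorem~\ref{thm:main} is void for small $k$. In
Section~\ref{sec:small} we prove one that is exponential in $d$ for every
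$k\geq3$. It gives $\dm(d,3)\geq 2^{d/3}/(8d^{1/3})-1$, which is essentially the
square of (\ref{eq:black}).
\end{rem}

Table~\ref{tab:exponents} compares the three exponents.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & zonotopes & monotone diameter & number of vertices\\
\hline
$d=2$ & $2/3$ & $2/3$ & $2/3$\\
$d=3$ & $3/4$ & $1$ & $3/2$\\
$d=4$ & $4/5$ & $4/3$ & $12/5$\\
$d=6$ & $6/7$ & $2$ & $30/7$\\
\hline
\end{tabular}
\caption{Exponent of $k$ in the largest diameter of a lattice zonotope, in
$\dm(d,k)$, and in Andrews' bound.}
\label{tab:exponents}
\end{table}

\subsection{Prescribed objectives}

When the objective $c$ is an integer vector, each step increases it by at least
$1$. The length of an increasing path in a convex body $K$ is then at most the
width
\[
w_K(c)=\max_{x,y\in K}\,c\cdot(x-y).
\]
This bound ignores convexity altogether. Nevertheless, from dimension 4 on, it is
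asymptotically exact as long as it stays below the order $k^{d/3}$.

Let $\dm(K;c)$ be the largest length of a shortest $c$-increasing path from a
vertex to an optimal vertex, over all lattice polytopes contained in $K$. Let
$\dm(d,k;H)$ be the maximum of $\dm([0,k]^d;c)$ over the integer vectors $c$ with
$\|c\|_\infty\leq H$.

\begin{thm}\label{thm:objective}
For fixed $d\geq3$, $\dm(d,k;H)$ is of order $\min(kH,k^{d/3})$, uniformly in the
positive integers $k$ and $H$. For fixed $d\geq4$ and $k\to\infty$, we have
moreover:
\begin{itemize}
\item[(i)] $\dm(kK;c)\sim k\,w_K(c)$ for every convex body $K\subset\R^d$ and
every primitive vector $c\in\Z^d$;
\item[(ii)] $\dm(d,k;H)\sim dkH$ if $H\to\infty$ and $H=o(k^{d/3-1})$.
\end{itemize}
\end{thm}

We do not obtain an asymptotic equivalent of $\dm(d,k)$ itself, nor its exact
exponential growth rate in $d$ for a given $k$.

Several ingredients come from earlier work. The shadow path is due to Gass and
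Saaty \cite{GS}. We bound its length by Sz\'ekely's crossing number method
\cite{Szekely}, applied to the translates of a convex curve as in the sumset
estimates of Elekes, Nathanson, and Ruzsa \cite{ENR}. Kortenkamp, Richter-Gebert,
Sarangarajan, and Ziegler \cite{KRSZ} obtained $0/1$-polytopes with exponentially
large shadows by writing the points of a parabola in base 2, and our lower bounds
start from the same idea. A large shadow does not imply a large monotone
diameter, so the task is to remove every shortcut without leaving the box. The
closest earlier result is (\ref{eq:black}). Black also shows in \cite{Black} that
unbounded polyhedra with $0/1$ vertices can have exponential diameter, and
Lemma~\ref{lem:forcing} below is in the spirit of these two statements.

The plan is the following. Section~\ref{sec:paths} contains two lemmas on
monotone paths: one produces a path, the other forces it.
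Section~\ref{sec:chains} bounds the size of convex chains in planar projections
of the lattice. Section~\ref{sec:construction} builds a lattice polytope with a
forced path around any prescribed segment. Theorem~\ref{thm:main} follows in
Section~\ref{sec:proof}. Section~\ref{sec:small} treats small boxes in high
dimension. Section~\ref{sec:other} proves Theorem~\ref{thm:objective} and gives
bounds in terms of the volume and for unbounded polyhedra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Monotone paths: a combinatorial approach}\label{sec:paths}

A \emph{lattice polytope} is the convex hull of a finite subset of $\Z^d$. We
write $x\cdot y$ for the scalar product, $|x|$ for the Euclidean norm, and
$e_1,\dots,e_d$ for the canonical basis. An integer vector is \emph{primitive} if
its coordinates are coprime.

\begin{defn}
Let $P$ be a polytope and $c\in\R^d$. A path $v_0,\dots,v_N$ in the graph of $P$
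is \emph{$c$-increasing} if $c\cdot v_0<\dots<c\cdot v_N$. A vertex is
\emph{$c$-optimal} if it maximizes $x\mapsto c\cdot x$ over $P$. The
\emph{monotone diameter} $\dm(P)$ is the least $N$ such that, for every $c$,
every vertex is joined to a $c$-optimal vertex by a $c$-increasing path with at
most $N$ edges.
\end{defn}

The monotone diameter is sometimes defined with generic objectives only. Our
upper bounds hold for all objectives, and our lower bounds on $\dm(d,k)$ hold for
an open set of them, so the choice does not matter.

We say that points $v_0,\dots,v_N$ form a \emph{convex chain} with respect to
$(c,c')$ if the numbers $c\cdot v_i$ are strictly increasing and the slopes
\[
\frac{c'\cdot(v_i-v_{i-1})}{c\cdot(v_i-v_{i-1})},\qquad 1\leq i\leq N,
\]
are strictly decreasing. The first lemma is classical.

\begin{lem}\label{lem:shadow}
Let $P\subset\R^d$ be a polyhedron with a vertex $v_0$, and let $c$ be bounded
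from above on $P$. There is a $c$-increasing path from $v_0$ to a $c$-optimal
vertex which is a convex chain with respect to $(c,c')$ for some $c'$.
\end{lem}

\begin{proof}
Choose $c'$ in the interior of the normal cone of $v_0$, and outside the
following finitely many proper subspaces: the linear hulls of the normal cones of
dimension $d-1$, and the linear hulls of $F\cup\{c\}$ for the normal cones $F$ of
dimension at most $d-2$.

The support of the normal fan is a convex cone which contains $c$, and which
contains $c'$ in its interior. Hence the ray $\{c'+\lambda c,\ \lambda\geq0\}$
lies in the interior of this support. By the choice of $c'$, it visits the normal
cones of vertices $v_0,\dots,v_N$, and it passes from that of $v_{i-1}$ to that
of $v_i$ by crossing transversally the normal cone of an edge $[v_{i-1},v_i]$.
Let $\lambda_1<\dots<\lambda_N$ be the crossing times. The affine function
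$\lambda\mapsto(c'+\lambda c)\cdot(v_i-v_{i-1})$ changes from negative to
positive at $\lambda_i$. Therefore $c\cdot(v_i-v_{i-1})>0$, and the $i$-th slope
is $-\lambda_i$. Finally, $v_N$ is optimal for $c'+\lambda c$ for all large
$\lambda$, hence for $c$.
\end{proof}

The second lemma turns a chain into the only increasing path. Given points
$v_0,\dots,v_N$, we denote their second differences by
\[
\Delta_t=v_{t+1}-2v_t+v_{t-1},\qquad 0<t<N.
\]

\begin{lem}\label{lem:forcing}
Let $c,s\in\R^d$, and let $G\subset\R^d$ be a finite set such that $c\cdot g=0$
and $s\cdot g>0$ for all $g\in G$. Let $v_0,\dots,v_N$ be points such that
\[
c\cdot(v_t-v_{t-1})=1\quad(1\leq t\leq N),\qquad
\Delta_t\in\cone(G)\setminus\{0\}\quad(0<t<N).
\]
Let $Q$ be either $\conv(\{0\}\cup G)$ or $\cone(G)$, and set
$R=\conv\{v_0,\dots,v_N\}+Q$.

Then each $v_t$ is a vertex of $R$. Every edge leaving $v_t$ either ends at
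$v_{t\pm1}$ or has the direction of an element of $G$. Consequently,
$v_0,\dots,v_N$ is the only $c$-increasing path from $v_0$ to a $c$-optimal
vertex of $R$. The same holds for an open set of objectives.
\end{lem}

\begin{proof}
Since $s\cdot\Delta_t>0$, the sequence $(s\cdot v_t)$ is strictly convex. For
each $t$, there is thus a real $\lambda$ such that $v_t$ is the unique minimizer
of $s-\lambda c$ among $v_0,\dots,v_N$. This functional is positive on $G$, so
$v_t$ is its unique minimizer over $R$, and $v_t$ is a vertex.

The tangent cone of $R$ at $v_t$ is generated by $G$ and by the vectors
$v_j-v_t$. We have
\begin{align*}
v_j-v_t&=(j-t)(v_{t+1}-v_t)+\sum_{t<i<j}(j-i)\Delta_i &&\text{if } j>t,\\
v_j-v_t&=(t-j)(v_{t-1}-v_t)+\sum_{j<i<t}(i-j)\Delta_i &&\text{if } j<t.
\end{align*}
Hence this cone is already generated by $G$ and by $v_{t\pm1}-v_t$, and every
edge leaving $v_t$ has one of these directions. An edge with direction
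$v_{t\pm1}-v_t$ contains the vertex $v_{t\pm1}$, so it ends there.

Among these generators, only $v_{t+1}-v_t$ increases $c$. For $t<N$, the vertex
$v_t$ is not $c$-optimal, so it has an increasing edge, which must be
$[v_t,v_{t+1}]$. The vertex $v_N$ has no increasing edge and is thus optimal.

For small $\varepsilon>0$, the objective $c-\varepsilon s$ is positive on the
vectors $v_{t+1}-v_t$ and negative on $G$. These are open conditions, and the
previous paragraph applies to any objective that satisfies them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convex chains in projections of the lattice}\label{sec:chains}

The projection of $\Z^d$ to a plane is in general dense, so the planar bound of
Jarn\'ik does not apply to it. We use instead the fact that a chain has many
translates inside a small set. The tool is the crossing lemma
\cite{ACNS, Leighton}, in the following form (see \cite{AZ}): \emph{any drawing
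in the plane of a simple graph with $m$ vertices and $e\geq4m$ edges has at least
$e^3/(64m^2)$ crossings.}

\begin{prop}\label{prop:chains}
Let $v_0,\dots,v_N\in\R^d$ be a convex chain. Let $A$ and $B$ be non-empty finite
subsets of $\R^d$ such that $v_i+B\subset A$ for all $i$, and $|A|\leq|B|^2$.
Then
\[
N\leq4\left(\frac{|A|^2}{|B|}\right)^{1/3}.
\]
\end{prop}

\begin{proof}
Set $m=|A|$ and $n=|B|$. Being a convex chain with respect to $(c,c')$ is an open
condition on $(c,c')$. We may thus assume that the map
$\pi(x)=(c\cdot x,c'\cdot x)$ is injective on $A$, and hence on $B$.

Let $a_i=c\cdot v_i$. Take the piecewise affine function on $[a_0,a_N]$ whose
graph joins the points $\pi(v_i)$, and add to it
$\varepsilon(x-a_{i-1})(a_i-x)$ on each interval $[a_{i-1},a_i]$. For small
$\varepsilon>0$, we get a strictly concave function $f$. Its graph $\Gamma$ is
cut into $N$ arcs by the points $\pi(v_i)$.

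Consider the $n$ distinct curves $\pi(z)+\Gamma$, for $z\in B$. They are made of
$nN$ arcs whose endpoints lie in $\pi(A)$. Except for finitely many values of
$\varepsilon$, which we avoid, no arc contains a point of $\pi(A)$ in its
interior.

Two of these curves have at most one common point. Indeed, vertical translates of
$\Gamma$ are disjoint, and for $a\neq0$ the function $x\mapsto f(x-a)-f(x)$ is
strictly monotone. In particular, no two arcs have the same pair of endpoints. We
have thus drawn a simple graph with $m$ vertices, $nN$ edges, and at most $n^2/2$
crossings.

If $nN\geq4m$, the crossing lemma gives $(nN)^3\leq32m^2n^2$, that is,
$N^3\leq32m^2/n$. Otherwise $N<4m/n$, and $(m/n)^3\leq m^2/n$ because
$m\leq n^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lattice polytopes with a forced path}\label{sec:construction}

We now look for lattice points to which Lemma~\ref{lem:forcing} applies. The
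chain will be a rounding of an extremely flat parabola drawn along a given
segment. The rounding errors are much larger than the second differences of this
parabola. However, they lie almost entirely in a subspace of codimension 2, and a
very wide cone generated by short lattice vectors absorbs them. The only resource
needed is a box of about $N^2$ lattice points orthogonal to the objective.

\begin{prop}\label{prop:construction}
Let $d\geq3$ and $r=d-1$, and let $c\in\Z^d$ be primitive. Let
$u_1,\dots,u_r\in\Z^d$ be linearly independent and orthogonal to $c$. Let
$b_1,\dots,b_r$ and $N$ be positive integers, and $\ell$ a real number, such that
\begin{equation}\label{eq:hyp}
3N^2\leq b_1\cdots b_r,\qquad
\Big\|\sum_{i=1}^r\alpha_iu_i\Big\|_\infty\leq\ell
\quad\text{whenever } |\alpha_i|\leq b_i \text{ for all } i .
\end{equation}
Let $x,y\in\R^d$ satisfy $c\cdot x\in\Z$ and $c\cdot(y-x)=N$.

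Then there are $v_0,\dots,v_N\in\Z^d$, $G\subset\Z^d$, and $s\in\R^d$ satisfying
the assumptions of Lemma~\ref{lem:forcing}, such that the lattice polytope
$R=\conv\{v_0,\dots,v_N\}+\conv(\{0\}\cup G)$ is contained in
\[
[x,y]+[-7\ell,7\ell]^d .
\]
\end{prop}

\begin{proof}
\emph{A basis adapted to the box.} For $1\leq i<r$, set
\[
\kappa_i=b_iu_i-u_{i+1},\qquad \theta_i=\frac1{b_1\cdots b_i}\in(0,1].
\]
The integer vectors $u_1,\kappa_1,\dots,\kappa_{r-1}$ form a basis of the
hyperplane $c^\perp$. Choose $s$ such that $s\cdot u_1=1$ and $s\cdot\kappa_i=0$
for all $i$. Let $w=\theta_{r-1}u_r$. With $\theta_0=1$, we have
$\theta_i\kappa_i=\theta_{i-1}u_i-\theta_iu_{i+1}$, and summing over $i$ gives
\begin{equation}\label{eq:w}
w=u_1-\sum_{i=1}^{r-1}\theta_i\kappa_i .
\end{equation}

When $\alpha_0u_1+\sum_i\alpha_i\kappa_i$ is expanded in the basis $(u_j)$, the
coefficient of $u_j$ is at most $2b_j\max_i|\alpha_i|$ in absolute value. By
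(\ref{eq:hyp}),
\begin{equation}\label{eq:norm}
\Big\|\alpha_0u_1+\sum_{i=1}^{r-1}\alpha_i\kappa_i\Big\|_\infty
\leq2\ell\max_{0\leq i<r}|\alpha_i| .
\end{equation}

\emph{The chain.} For $0\leq t\leq N$, consider the point
\[
p_t=x+\frac tN(y-x)+3t^2w .
\]
Since $c$ is primitive and $c\cdot p_t=c\cdot x+t$ is an integer, the hyperplane
$p_t+c^\perp$ contains a lattice point. Adding to this point an integer
combination of $u_1,\kappa_1,\dots,\kappa_{r-1}$, we obtain a lattice point
\[
v_t=p_t+\alpha_{t,0}\,u_1+\sum_{i=1}^{r-1}\alpha_{t,i}\,\kappa_i,
\qquad 0\leq\alpha_{t,i}<1 .
\]
We have $c\cdot(v_t-v_{t-1})=1$. By (\ref{eq:hyp}), $3t^2\theta_{r-1}\leq b_r$,
so that $\|3t^2w\|_\infty\leq\ell$. Together with (\ref{eq:norm}), this shows
that $v_t\in[x,y]+[-3\ell,3\ell]^d$.

\emph{The cone.} Set
\[
G=\Big\{u_1+\sum_{i=1}^{r-1}\varepsilon_i\kappa_i
\;\Big|\;\varepsilon_1,\dots,\varepsilon_{r-1}\in\{-2,1\}\Big\}.
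\]
Each $g\in G$ is an integer vector with $c\cdot g=0$ and $s\cdot g=1$. By
(\ref{eq:norm}), $\|g\|_\infty\leq4\ell$, which gives the announced inclusion for
$R$.

It remains to check the second differences. We have
\[
\Delta_t=6w+\beta_0u_1+\sum_{i=1}^{r-1}\beta_i\kappa_i,\qquad
\beta_i=\alpha_{t+1,i}-2\alpha_{t,i}+\alpha_{t-1,i}\in(-2,2).
\]
Let $S=6+\beta_0$ and $\gamma_i=\beta_i+\beta_0\theta_i$, so that
$|\gamma_i|<4<S$. Using (\ref{eq:w}) twice,
\[
\Delta_t=Sw+\sum_{i=1}^{r-1}\gamma_i\kappa_i
=S\Big(u_1+\sum_{i=1}^{r-1}\Big(\frac{\gamma_i}{S}-\theta_i\Big)\kappa_i\Big).
\]
Each coefficient $\gamma_i/S-\theta_i$ lies in $[-2,1]$. Hence
$\Delta_t\in S\conv(G)\subset\cone(G)\setminus\{0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem}\label{sec:proof}

We prove a version of Theorem~\ref{thm:main} that keeps track of the size of the
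objective.

\begin{thm}\label{thm:complete}
For all integers $d\geq3$, $k\geq1$, and $H\geq1$,
\[
\dm(d,k)\leq4\left(\frac{(2k+1)^2}{k+1}\right)^{d/3}\leq4(4k+1)^{d/3},
\]
and
\[
\frac14\min\left\{\frac{kH}{60},\left(\frac k{60}\right)^{d/3}\right\}
\leq\dm(d,k;H)\leq\min\left\{dkH,\ \dm(d,k)\right\}.
\]
\end{thm}

\begin{proof}
\emph{Upper bounds.} Let $P\subset[0,k]^d$ be a lattice polytope. By
Lemma~\ref{lem:shadow}, any vertex is joined to a $c$-optimal vertex by a
$c$-increasing path which is a convex chain. We apply
Proposition~\ref{prop:chains} to this chain, with $B=\{0,\dots,k\}^d$ and
$A=\{0,\dots,2k\}^d$. The condition $|A|\leq|B|^2$ holds since
$2k+1\leq(k+1)^2$. This gives the first line, as $(2k+1)^2=4k(k+1)+1$.

If $c$ is an integer vector with $\|c\|_\infty\leq H$, each step increases
$c\cdot x$ by at least $1$, and the total increase is at most $dkH$.

\emph{Lower bound.} If $k<60$, the bound is less than $1$, and the segment
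$[0,e_1]$ suffices. Otherwise, let $b\geq2$ be the largest power of 2 which is at
most $k/30$, so that $b>k/60$. Let $h\geq1$ be the largest power of 2 which is at
most $\min(H,b^{d/3-1})$, and set
\[
N=\frac{bh}2\geq\frac14\min\left(bH,\,b^{d/3}\right).
\]

Since $h\leq b^{d-1}$, we can write $h=g_1\cdots g_{d-1}$, where each $g_i$ is a
power of 2 with $1\leq g_i\leq b$. We apply Proposition~\ref{prop:construction}
with
\[
c=(1,\ g_1,\ g_1g_2,\ \dots,\ h),\qquad u_i=g_ie_i-e_{i+1},\qquad
b_i=\frac b{g_i}.
\]
The vector $c$ is primitive, $\|c\|_\infty=h\leq H$, and the $u_i$ are linearly
independent and orthogonal to $c$. If $|\alpha_i|\leq b_i$ for all $i$, each
coordinate of $\sum_i\alpha_iu_i$ is at most $2b$ in absolute value, so we can
take $\ell=2b$. Moreover, $h^3\leq b^{d-3}$ gives
\[
3N^2\leq b^2h^2\leq\frac{b^{d-1}}h=b_1\cdots b_{d-1}.
\]
Finally, we take $x=0$ and $y=\frac b2e_d$, so that $c\cdot(y-x)=N$.

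The resulting lattice polytope $R$ has width at most $b/2+28b\leq k$ in each
coordinate direction, so an integer translate of it lies in $[0,k]^d$. By
Lemma~\ref{lem:forcing}, the only $c$-increasing path from $v_0$ to a $c$-optimal
vertex of $R$ has $N$ edges.
\end{proof}

Theorem~\ref{thm:main} follows by taking $H$ large. Theorem~\ref{thm:complete}
also contains the first assertion of Theorem~\ref{thm:objective}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small boxes in high dimension}\label{sec:small}

When $k$ is fixed and $d$ grows, the constant $60$ is too costly. A more
economical choice of the chain and of the cone works from $k=3$ on. This range is
the largest possible, in view of the linear bounds for $k\leq2$.

\begin{thm}\label{thm:small}
Let $k\geq3$ and $b=\lfloor k/3\rfloor+1$. For all $d\geq1$,
\[
\dm(d,k)\geq\frac{b^{\,d/3-2}}{2\,d^{1/3}}-1 .
\]
\end{thm}

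\begin{proof}
Let $r$ be the least integer such that $b^r\geq8db$, so that $b^r<8db^2$. Let
$p=\lfloor(d-2-r)/3\rfloor$ and $q=d-2-p$. Then $q\geq2p+r$ and
\[
b^p\geq b^{(d-4-r)/3}\geq\frac{b^{\,d/3-2}}{2\,d^{1/3}} .
\]
If $p\leq0$, there is nothing to prove. Otherwise, we build a forced path of
length $N=b^p-1$.

\emph{The chain.} We split the coordinates into two blocks,
$(x_*,x_0,\dots,x_{p-1})$ and $(y_*,y_0,\dots,y_{q-1})$, and let $c$ and $s$ be
the linear forms
\[
x_*+\sum_{i<p}b^ix_i\qquad\text{and}\qquad y_*+\sum_{i<q}b^iy_i .
\]
Let $M=8db$. For $0\leq t\leq N$, we have $Mt^2<b^q$. Let $v_t$ be the point such
that $x_*=y_*=0$, the $x_i$ are the digits of $t$ in base $b$, and the $y_i$ are
the digits of $Mt^2$ in base $b$. Then $c\cdot v_t=t$ and $s\cdot v_t=Mt^2$.
Since $b$ divides $M$, the coordinate $y_0$ of $v_t$ is zero.

\emph{The cone.} In each block, with basis vectors $e_*,e_0,e_1,\dots$, consider
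\[
\kappa_i=e_i-(b-1)\sum_{0\leq j<i}e_j-e_* .
\]
These $p+q$ vectors are orthogonal to both $c$ and $s$. Let $w$ and $\kappa$
denote the vectors $e_*$ and $\kappa_0$ of the second block. Let $G$ consist of
$w+2\kappa$ and of the vectors $w\pm\kappa_i$, for all the $\kappa_i$ of both
blocks. Every $g\in G$ satisfies $c\cdot g=0$ and $s\cdot g=1$, and
$w\in\cone(G)$.

\emph{The second differences.} Let $S=2M$. Fix $t$ and one of the two blocks, and
let $z_0,z_1,\dots$ be the numbered coordinates of $\Delta_t$ in this block. We
have $|z_j|\leq2(b-1)$ and $\sum_jz_jb^j=T$, where $T=0$ in the first block and
$T=S$ in the second. Set
\[
\Gamma_i=\sum_{j\geq i}z_jb^{j-i}=b^{-i}\Big(T-\sum_{j<i}z_jb^j\Big),
\qquad\gamma_i=\Gamma_i-\Gamma_{i+1}.
\]
The $i$-th coordinate of $\sum_j\gamma_j\kappa_j$ is
$\gamma_i-(b-1)\Gamma_{i+1}=\Gamma_i-b\Gamma_{i+1}=z_i$, and its starred
coordinate is $-\Gamma_0=-T$. Summing over both blocks, we get
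\begin{equation}\label{eq:digits}
\Delta_t=Sw+\sum\gamma_i\kappa_i .
\end{equation}

Since $|\Gamma_i-Tb^{-i}|<2$, we have $|\gamma_i|\leq T(b^{-i}-b^{-i-1})+4$. In
the second block $z_0=0$, so the coefficient of $\kappa$ in (\ref{eq:digits}) is
exactly $\gamma=S(1-1/b)$. The absolute values of the other coefficients sum to
at most $S/b+4d$. Therefore
\[
\Delta_t=\frac\gamma2\,(w+2\kappa)
+\sum_{\kappa_i\neq\kappa}|\gamma_i|\,(w\pm\kappa_i)+\mu w,
\]
where the signs are those of the $\gamma_i$, and
\[
\mu\geq S-\frac S2\Big(1-\frac1b\Big)-\frac Sb-4d\geq\frac S4-4d\geq0 .
\]
Hence $\Delta_t\in\cone(G)$, and $\Delta_t\neq0$ because $s\cdot\Delta_t=S$.
Lemma~\ref{lem:forcing} applies.

\emph{The box.} Let $R=\conv\{v_0,\dots,v_N\}+\conv(\{0\}\cup G)$. The
coordinates $x_*$, $y_*$, and $y_0$ vanish on the chain. On $G$, they lie in
$[-1,1]$, $[-1,2]$, and $[-(b-1),2(b-1)]$, respectively. Every other coordinate
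lies in $[0,b-1]$ on the chain and in $[-(b-1),b-1]$ on $G$. Thus $R$ has width
at most $3(b-1)\leq k$ in each coordinate direction.
\end{proof}

For $k=3$, Theorems~\ref{thm:complete} and~\ref{thm:small} place the lower and
upper limits of $\dm(d,3)^{1/d}$ between $2^{1/3}=1.259\ldots$ and
$(49/4)^{1/3}=2.305\ldots$, whereas (\ref{eq:black}) gives the lower bound
$2^{1/6}=1.122\ldots$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimates in terms of other parameters}\label{sec:other}

\subsection{Proof of Theorem~\ref{thm:objective}}

For a primitive vector $c$, let $\lambda(c)$ be the least real number such that
$c^\perp\cap\Z^d$ contains $d-1$ linearly independent vectors of Euclidean norm
at most $\lambda(c)$. We prove a statement in which the objective may vary with
$k$.

\begin{prop}\label{prop:width}
Let $d\geq4$, and let $K\subset\R^d$ be a convex body. Let $c=c(k)$ be primitive
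vectors such that $|c|=o(k^{d/3-1})$ and $\lambda(c)=o(k)$. Then
$\dm(kK;c)\sim k\,w_K(c)$ as $k\to\infty$.
\end{prop}

\begin{proof}
Only the lower bound needs a proof. Fix $\varepsilon\in(0,1)$, and choose $z$ and
$\rho>0$ such that $z+[-\rho,\rho]^d\subset K$. The convex body
$K'=z+(1-\varepsilon)(K-z)$ satisfies
$K'+[-\varepsilon\rho,\varepsilon\rho]^d\subset K$. Let
$\ell=\varepsilon\rho k/7$.

Take a segment joining a minimizer and a maximizer of $c$ in $kK'$. It contains a
segment $[x,y]$ such that $c\cdot x$ and $c\cdot y$ are integers and
\[
N=c\cdot(y-x)\geq(1-\varepsilon)\,k\,w_K(c)-2 .
\]
Note that $w_K(c)\geq2\rho$, and that $N=O(k|c|)$.

The lattice $c^\perp\cap\Z^d$ has determinant $|c|$. By Minkowski's second
theorem \cite[Chapter VIII]{Cassels}, linearly independent vectors
$u_1,\dots,u_{d-1}$ that realize its successive minima satisfy
$|u_1|\cdots|u_{d-1}|\leq C_d|c|$, where $C_d$ depends only on $d$. They also
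satisfy $|u_i|\leq\lambda(c)\leq\ell/d$ for large $k$. Set
\[
b_i=\left\lfloor\frac\ell{d\,|u_i|}\right\rfloor\geq\frac\ell{2d\,|u_i|}.
\]
The second condition in (\ref{eq:hyp}) then holds. So does the first one for
large $k$, because
\[
\frac{3N^2}{b_1\cdots b_{d-1}}
=O\left(\frac{k^2|c|^3}{\ell^{\,d-1}}\right)
=O\left(\frac{|c|^3}{k^{d-3}}\right)=o(1).
\]

Proposition~\ref{prop:construction} provides a lattice polytope contained in
$kK'+[-7\ell,7\ell]^d\subset kK$, with a forced path of length $N$. Hence the
lower limit of $\dm(kK;c)/(k\,w_K(c))$ is at least $1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:objective}]
The first assertion was obtained in Section~\ref{sec:proof}, and (i) is
Proposition~\ref{prop:width} for a constant vector $c$.

For (ii), the upper bound is in Theorem~\ref{thm:complete}. For the lower bound,
let $a=\lfloor H^{1/(d-1)}\rfloor+1$ and
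\[
c=\left(H,\ H-1,\ H-a,\ \dots,\ H-a^{d-2}\right).
\]
This vector is primitive. As $a^{d-2}=o(H)$, we have $\|c\|_\infty=H$ for large
$H$, and the width of $[0,1]^d$ in the direction $c$ is $\|c\|_1\sim dH$.

The vectors $f_i=e_1-e_{i+2}$, for $0\leq i\leq d-2$, satisfy $c\cdot f_i=a^i$.
Since $H<a^{d-1}$, we can write $H=\sum_{i=0}^{d-2}h_ia^i$ with integers
$0\leq h_i<a$. The $d-1$ vectors
\[
af_i-f_{i+1}\quad(0\leq i\leq d-3),\qquad e_1-\sum_{i=0}^{d-2}h_if_i
\]
are orthogonal to $c$. They are linearly independent, because
$e_1,f_0,\dots,f_{d-2}$ is a basis of $\R^d$. Hence
$\lambda(c)=O(H^{1/(d-1)})=o(k)$, and Proposition~\ref{prop:width} applies.
\end{proof}

\subsection{The volume}

A lattice polygon of area $V$ has $O(V^{1/3})$ vertices. In higher dimension, the
exponent for the number of vertices becomes $(d-1)/(d+1)$ \cite{Andrews}. For the
monotone diameter, it remains equal to $1/3$.

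\begin{prop}\label{prop:volume}
Every $d$-dimensional lattice polytope $P\subset\R^d$ satisfies
\[
\dm(P)\leq4\left(4^d\,(d+1)!\,\vol(P)\right)^{1/3}.
\]
\end{prop}

\begin{proof}
By a theorem of Stanley \cite{Stanley}, there are non-negative integers
$h_0,\dots,h_d$ with sum $d!\vol(P)$ such that, for every integer $t\geq1$,
\[
|tP\cap\Z^d|=\sum_{i=0}^dh_i\binom{t+d-i}{d}.
\]
Let $B=dP\cap\Z^d$ and $A=(d+1)P\cap\Z^d$, so that $v+B\subset A$ for every
vertex $v$ of $P$. Comparing the two sums term by term gives
$|A|\leq(d+1)|B|\leq|B|^2$. Moreover,
$|A|\leq\binom{2d+1}{d}\,d!\vol(P)\leq4^d\,d!\vol(P)$. Hence
$|A|^2/|B|\leq4^d(d+1)!\vol(P)$, and we conclude with Lemma~\ref{lem:shadow} and
Proposition~\ref{prop:chains}.
\end{proof}

\subsection{Unbounded polyhedra}

For unbounded polyhedra, the exponent $d/3$ also governs the ordinary diameter.
This makes the second result of Black \cite{Black} quantitative for all $k$.

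\begin{prop}\label{prop:polyhedra}
Let $d\geq3$ and $k\geq1$. The largest diameter of the graph of a pointed
polyhedron whose vertices lie in $\{0,\dots,k\}^d$ is at most $4(4k+1)^{d/3}$,
and at least
\[
\max\left\{\frac14\left(\frac k{60}\right)^{d/3},\
\frac{(k+1)^{d/3-2}}{2\,d^{1/3}}-1\right\}.
\]
\end{prop}

\begin{proof}
Given two vertices, choose $c$ such that the second one is the only $c$-optimal
vertex. Lemma~\ref{lem:shadow} and Proposition~\ref{prop:chains} then give the
upper bound, as in Section~\ref{sec:proof}.

For the lower bound, take $Q=\cone(G)$ in Lemma~\ref{lem:forcing}. The vertices
of $R$ are then exactly $v_0,\dots,v_N$, and its graph is a path of length $N$.
Only the chain has to fit in the box. We can therefore use the construction of
Section~\ref{sec:proof}, or that of Section~\ref{sec:small} with $b=k+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

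\begin{thebibliography}{99}

\bibitem{AZ}
M.~Aigner, G.~M. Ziegler, \emph{Proofs from THE BOOK}, sixth ed., Springer, 2018,
chapter ``Probability makes counting (sometimes) easy''.

\bibitem{ACNS}
M.~Ajtai, V.~Chv\'atal, M.~Newborn, E.~Szemer\'edi, Crossing-free subgraphs,
Ann. Discrete Math. 12 (1982) 9--12.

\bibitem{Andrews}
G.~E. Andrews, A lower bound for the volume of strictly convex bodies with many
boundary lattice points, Trans. Amer. Math. Soc. 106 (1963) 270--279.

\bibitem{BlackShadows}
A.~E. Black, Small shadows of lattice polytopes, arXiv:2204.09129 (2022).

\bibitem{Black}
A.~E. Black, Monotone diameters of lattice polytopes, arXiv:2609.08647 (2026).

\bibitem{BB}
O.~Bodini, T.~Buffi\`ere, The asymptotic number of zonotopes, arXiv:2610.39900
(2026).

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer,
1959.

\bibitem{DM16}
A.~Del Pia, C.~Michini, On the diameter of lattice polytopes, Discrete Comput.
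Geom. 55 (2016) 681--687.

\bibitem{DM22}
A.~Del Pia, C.~Michini, Short simplex paths in lattice polytopes, Discrete
Comput. Geom. 67 (2022) 503--524.

\bibitem{DMO}
A.~Deza, G.~Manoussakis, S.~Onn, Primitive zonotopes, Discrete Comput. Geom. 60
(2018) 27--39.

\bibitem{DP}
A.~Deza, L.~Pournin, Improved bounds on the diameter of lattice polytopes, Acta
Math. Hungar. 154 (2018) 457--469.

\bibitem{DPS}
A.~Deza, L.~Pournin, N.~Sukegawa, The diameter of lattice zonotopes, Proc. Amer.
Math. Soc. 148 (2020) 3507--3516.

\bibitem{ENR}
G.~Elekes, M.~B. Nathanson, I.~Z. Ruzsa, Convexity and sumsets, J. Number Theory
83 (2000) 194--201.

\bibitem{GS}
S.~Gass, T.~Saaty, The computational algorithm for the parametric objective
function, Naval Res. Logist. Quart. 2 (1955) 39--45.

\bibitem{Jarnik}
V.~Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, Math. Z. 24 (1926)
500--518.

\bibitem{KO}
P.~Kleinschmidt, S.~Onn, On the diameter of convex polytopes, Discrete Math. 102
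(1992) 75--77.

\bibitem{KRSZ}
U.~H. Kortenkamp, J.~Richter-Gebert, A.~Sarangarajan, G.~M. Ziegler, Extremal
properties of $0/1$-polytopes, Discrete Comput. Geom. 17 (1997) 439--448.

\bibitem{Leighton}
F.~T. Leighton, \emph{Complexity Issues in VLSI}, MIT Press, 1983.

\bibitem{Naddef}
D.~Naddef, The Hirsch conjecture is true for $(0,1)$-polytopes, Math. Program. 45
(1989) 109--110.

\bibitem{Stanley}
R.~P. Stanley, Decompositions of rational convex polytopes, Ann. Discrete Math. 6
(1980) 333--342.

\bibitem{Szekely}
L.~A. Sz\'ekely, Crossing numbers and hard Erd\H{o}s problems in discrete
geometry, Combin. Probab. Comput. 6 (1997) 353--358.

\end{thebibliography}

\end{document}
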